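\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvm}{\operatorname{div}_\mu}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\argmax}{arg\,max}
\allowdisplaybreaks

\title[A Short Proof for Volume-Preserving MBO]{A Short Convergence Proof for the Multiphase, Volume-Preserving MBO Scheme on Weighted Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

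\begin{abstract}
The thresholding scheme of Merriman, Bence, and Osher approximates mean curvature flow by alternating diffusion and thresholding. Kr\"amer showed that, if the energies converge, its multiphase, volume constrained version on a closed weighted manifold converges to a De Giorgi solution of weighted, volume-preserving mean curvature flow. We give a short, self-contained proof of this theorem. The diffused partition is treated as a phase field. A gradient bound of Bakry and Ledoux, which follows from the maximum principle, then yields compactness, convergence of the energy densities and the sharp bound on the velocity. The sharp bound on the curvature and the $L^2$-bound on the Lagrange multiplier both come from comparing one step of the scheme with one explicit competitor. The proof needs no heat kernel asymptotics, no variational interpolation and no intermediate time scale.

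\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 53E10, 49Q20 (Primary), 58J35, 35D30 (Secondary)
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean curvature flow is the steepest descent of interfacial area. This makes it a model for grain growth and also a tool for cutting a data set into clusters with small boundaries. In both settings it is often computed with the MBO scheme \cite{MBO}, which was carried over to graphs in \cite{MKB} and equipped with volume constraints in \cite{JME}. If the data are sampled from a density $\rho$ on a manifold, the large data limit of the constrained scheme is a thresholding scheme for the weighted heat semigroup \cite{KL}. As the time step $h$ tends to zero, the boundary of phase $i$ is expected to move by
\[
V_i=-H_i-\langle \n_i,\nabla\log\rho\rangle+\Lambda_i .
\]
Here $V_i$ is the velocity in the direction of the outer normal $\n_i$, $H_i$ is the mean curvature, and $\Lambda_i$ keeps the volume fixed. Kr\"amer \cite{K} proved this in a weak sense, assuming that no interfacial area is lost in the limit. The purpose of this paper is to give a much simpler proof of his theorem, with the same hypotheses and the same conclusion.

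For two phases without constraint, convergence follows from the comparison principle \cite{BG,Evans}, also on weighted manifolds \cite{LLdyn}. The \emph{multiphase} theory starts from the minimizing movement interpretation of Esedo\u{g}lu and Otto \cite{EO}. Laux and Otto \cite{LO1,LO2} used it to prove convergence under an energy assumption of the type introduced in \cite{LSt}. The two-phase \emph{volume constrained} scheme was treated by Laux and Swartz \cite{LSw}. The formulation by \emph{De Giorgi's inequality} was developed in \cite{LO2} for two phases and in \cite{LLdG} for networks, both in flat space.

The proof in \cite{K}, to our knowledge the only one so far, transfers the strategy of \cite{LO2} to manifolds. It obtains the curvature term from De Giorgi's variational interpolation and the metric slope, and the velocity term from an analysis on the intermediate time scale $\sqrt h$. Both rest on a blow-up of the energy on the tangent bundle, on the asymptotic expansion of the heat kernel, and on Gaussian bounds for its derivatives. Moreover, the $\Gamma$-convergence of the energies is imported from \cite{LLGamma}, and an approximate monotonicity of the energies and the bound on the Lagrange multiplier are imported from \cite{KL}. We use none of these ingredients. Two observations replace them.

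The first is that the partition diffused for half a step, $w=S_{h/2}\chi$, behaves like a solution of the \emph{Allen--Cahn equation}. The thresholding energy equals the double-well energy $h^{-1/2}\sum_i\int w_i(1-w_i)$, and the metric term of the scheme equals $\sqrt h\int|\partial_tw|^2$. The gradient is controlled pointwise by the inequality of Bakry and Ledoux \cite{BL},
\[
\sqrt h\,|\nabla w_i|\le(1+O(h))\,I(w_i),
\]
where $I$ is the Gaussian isoperimetric profile. This bound is an equality for a half-space in $\R^d$, so it loses no constant. Once it is available, classical phase field arguments apply: composition with a primitive \cite{Modica}, convergence of normals from convergence of energies \cite{LM,Resh}, and the Cauchy--Schwarz estimate for the velocity, as in \cite{GMS,LSi}.

The second is that \emph{one competitor} gives the sharp curvature term. The energy drop in a step is the metric term plus the gain in the linear functional that thresholding maximizes. We bound this gain from below by transporting the old partition along a vector field for time $h$. The resulting expression is expanded by commuting the vector field with the semigroup, and all errors are controlled by the spectral theorem. The same inequality bounds the Lagrange multiplier. Testing with inner variations goes back to \cite{LO1,LO2}, and our choice of test field for the multiplier follows the idea of \cite{KL,LSw}. We are not aware of an earlier use of the Bakry--Ledoux bound, or of this substitute for the variational interpolation, in a convergence proof for thresholding.

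Section \ref{sec:main} states the theorem and deduces it from three lemmas and two propositions. Section \ref{sec:notation} lists the textbook facts that we use. Section \ref{sec:estimates} proves the estimates on the heat semigroup, including the Bakry--Ledoux bound, and Section \ref{sec:proofs} contains the remaining proofs.

\section{Main Result and Structure of Proof}\label{sec:main}

Let $M$ be a smooth, closed, connected Riemannian manifold and $\mu=\rho\Vol$ a probability measure with smooth density $\rho>0$. We write $S_t$ for the heat semigroup of $(M,\mu)$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, summed over components for vector-valued functions. A \emph{partition} is a measurable map $u:M\to\{0,1\}^P$ with $\sum_iu_i=1$ a.e. Its thresholding energy and its weighted perimeter are
\[
E_h(u):=\frac1{\sqrt h}\sum_{i=1}^P(1-u_i,S_hu_i),\qquad \Per(u):=\sum_{i=1}^P\int_M\rho\,|\nabla u_i| .
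\]
Let $\chi^0$ be a partition into $P\ge2$ phases of positive volume. (Empty phases stay empty and can be discarded, and for one phase nothing moves.) Given $h\in(0,1]$, the volume constrained MBO scheme produces partitions $\chi^\ell$ and vectors $m^\ell\in\R^P$ with $\sum_im^\ell_i=0$ such that
\begin{equation}\label{eq:scheme}
\chi_i^{\ell+1}(x)=1\ \Longrightarrow\ i\in\argmax_j\big\{S_h\chi_j^\ell(x)-m_j^{\ell+1}\big\},
\qquad \int_M\chi^{\ell+1}\,d\mu=\int_M\chi^0\,d\mu .
\end{equation}
Our proof applies to any such sequence, however ties are broken. We set $\chi_h(t):=\chi^\ell$ for $t\in[\ell h,(\ell+1)h)$, fix $T<\infty$, and write $Q:=M\times(0,T)$.

For a time-dependent partition $\chi$ of finite perimeter, $\n_i$ denotes the outer normal of phase $i$, and $\sigma_i:=\rho\,|\nabla\chi_i|\,dt$ is its weighted surface measure on $Q$. The solution concept is that of \cite[Definition 1]{K}.

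\begin{definition}[De Giorgi Solution]\label{def:sol}
A time-dependent partition $\chi$ is a De Giorgi solution of weighted, volume-preserving mean curvature flow with initial datum $\chi^0$ if there are $H_i,V_i\in L^2(|\nabla\chi_i|\,dt)$, $i=1,\dots,P$, with the following properties.
\begin{enumerate}[a)]
\item For every smooth time-dependent vector field $\xi$ for which the integrals exist,
\begin{equation}\label{eq:H}
\sum_i\int_Q\big(\dv\xi-\langle\n_i,\nabla_{\n_i}\xi\rangle\big)\,|\nabla\chi_i|\,dt=\sum_i\int_QH_i\langle\xi,\n_i\rangle\,|\nabla\chi_i|\,dt .
\end{equation}
\item For every $i$ and every $\eta\in C_c^\infty(M\times[0,T))$,
\begin{equation}\label{eq:V}
\int_M\eta(\cdot,0)\chi_i^0\,d\Vol+\int_Q\partial_t\eta\,\chi_i\,d\Vol dt+\int_Q\eta V_i\,|\nabla\chi_i|\,dt=0 .
\end{equation}
\item If $\Lambda_i(t)$ is the average of $H_i+\langle\n_i,\nabla\log\rho\rangle$ with respect to $\rho|\nabla\chi_i(t)|$, then
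\begin{multline}\label{eq:DG}
\limsup_{\tau\downarrow0}\frac1\tau\int_{T-\tau}^T\Per(\chi(t))\,dt\\
+\frac12\sum_i\int_Q\Big(V_i^2+\big(H_i+\langle\n_i,\nabla\log\rho\rangle-\Lambda_i\big)^2\Big)\,d\sigma_i\le\Per(\chi^0).
\end{multline}
\end{enumerate}
\end{definition}

\begin{rem}
In \cite{K} the evolution law is written with the outer normal. The identity \eqref{eq:H} is written there with the direction of $\nabla\chi_i$, which is the inner normal, and so carries a minus sign. We use the outer normal throughout. This is the reading under which $H_i+\langle\n_i,\nabla\log\rho\rangle$ is the first variation of the weighted perimeter. Note also that \eqref{eq:H} determines only the sum $\sum_iH_i\n_i|\nabla\chi_i|$. The definition asks for one choice of the $H_i$ that satisfies \eqref{eq:DG}.
\end{rem}

\begin{theorem}[Main Theorem, {\cite[Theorem 1]{K}}]\label{thm:main}
Let $\Per(\chi^0)<\infty$, and suppose that $\chi_h\rightharpoonup\chi$ weakly in $L^1(Q)$ along a sequence $h\downarrow0$. Then $\chi$ takes values in $\{0,1\}^P$ with $\sum_i\chi_i=1$ a.e., and each $\nabla\chi_i$ is a bounded measure that is equi-integrable in time. If in addition
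\begin{equation}\label{eq:ass}
\limsup_{h\downarrow0}\int_0^TE_h(\chi_h(t))\,dt\le c_0\int_0^T\Per(\chi(t))\,dt,\qquad c_0:=\frac1{\sqrt\pi},
\end{equation}
then $\chi$ is a De Giorgi solution in the sense of Definition \ref{def:sol}.
\end{theorem}

The proof works with the smooth functions $w^\ell:=S_{h/2}\chi^\ell$. Let $w_h$ be their piecewise constant interpolation and $\tw_h$ their piecewise affine interpolation, both equal to $w^\ell$ at time $\ell h$. With $W(s):=s(1-s)$, the symmetry of the semigroup gives
\begin{equation}\label{eq:well}
E_h(\chi^\ell)=\frac1{\sqrt h}\sum_i\int_MW(w_i^\ell)\,d\mu=\frac{1-\|w^\ell\|^2}{\sqrt h}.
\end{equation}
For $t\in[\ell h,(\ell+1)h)$ we define the dissipation and the gain of the step by
\[
D_h(t):=\sqrt h\,\|\partial_t\tw_h(t)\|^2,\qquad G_h(t):=2h^{-3/2}\,(\chi^{\ell+1}-\chi^\ell,S_h\chi^\ell).
\]
The first lemma is a form of the observation of Esedo\u{g}lu and Otto \cite{EO}.

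\begin{lemma}[Discrete Energy Identity]\label{lem:identity}
For every $N\in\N$,
\begin{equation}\label{eq:identity}
E_h(\chi^N)+\int_0^{Nh}(D_h+G_h)\,dt=E_h(\chi^0).
\end{equation}
For $t\in[\ell h,(\ell+1)h)$ and every partition $u$,
\begin{equation}\label{eq:compare}
G_h(t)\ge2h^{-3/2}\,(u-\chi^\ell,S_h\chi^\ell-m^{\ell+1}).
\end{equation}
In particular $G_h\ge0$. Moreover, $|m_i^{\ell+1}|\le1$ for all $i$ and $\ell$.
\end{lemma}

We will pass to the limit in \eqref{eq:identity}. From now on the hypotheses of the first part of Theorem \ref{thm:main} are in force.

\begin{lemma}[Compactness]\label{lem:compact}
One has $E_0:=\sup_hE_h(\chi^0)<\infty$ and $\limsup_hE_h(\chi^0)\le c_0\Per(\chi^0)$. Furthermore:
\begin{enumerate}[a)]
\item Any sequence of partitions $u^k$ with $E_{h_k}(u^k)\le E_0$ and $h_k\to0$ is precompact in $L^2(M)$.
\item The functions $\chi_h$, $w_h$ and $\tw_h$ converge to $\chi$ in $L^2(Q)$.
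\item Along a subsequence, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:lsc}
c_0\Per(\chi(t))\le\liminf_{h\downarrow0}E_h(\chi_h(t))\le c_0\Per(\chi^0).
\end{equation}
\end{enumerate}
\end{lemma}

Assumption \eqref{eq:ass} enters only through the next lemma. Here $I:=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function.

\begin{lemma}[Convergence of the Energy Densities]\label{lem:densities}
Assume \eqref{eq:ass}. Let $\zeta$ be a smooth function and $A$ a smooth field of bilinear forms on $M\times[0,T]$. Then for every $i$, as $h\downarrow0$,
\begin{align}
\frac1{\sqrt h}\int_Q\zeta\,W(w_{h,i})\,d\mu\,dt&\to c_0\int_Q\zeta\,d\sigma_i,\label{eq:limW}\\
\frac1{\sqrt h}\int_Q\zeta\,I^2(w_{h,i})\,d\mu\,dt&\to\frac{c_0}2\int_Q\zeta\,d\sigma_i,\label{eq:limI}\\
\sqrt h\int_QA(\nabla w_{h,i},\nabla w_{h,i})\,d\mu\,dt&\to\frac{c_0}2\int_QA(\n_i,\n_i)\,d\sigma_i.\label{eq:limA}
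\end{align}
\end{lemma}

The two integrals in \eqref{eq:identity} are bounded from below in dual form. For smooth $\eta=(\eta_1,\dots,\eta_P)$ and a smooth vector field $\xi$ on $M\times[0,T]$, and for $\lambda\in L^2((0,T),\R^P)$, put
\begin{align*}
\mathcal V(\eta)&:=-\int_M\eta(\cdot,0)\cdot\chi^0\,d\mu-\int_Q\partial_t\eta\cdot\chi\,d\mu\,dt,\\
\mathcal H_\lambda(\xi)&:=\sum_i\int_Q\big(\dvm\xi-\langle\n_i,\nabla_{\n_i}\xi\rangle-\lambda_i\langle\xi,\n_i\rangle\big)\,d\sigma_i,
\end{align*}
where $\dvm\xi:=\rho^{-1}\dv(\rho\xi)$.

\begin{proposition}[Lower Bound for the Velocity Term]\label{prop:V}
Assume \eqref{eq:ass}. If $T'<T$ and $\eta$ vanishes for $t\ge T'$, then
\[
\liminf_{h\downarrow0}\int_0^{T'}D_h\,dt\ge c_0\Big(\mathcal V(\eta)-\frac12\sum_i\int_Q\eta_i^2\,d\sigma_i\Big).
\]
\end{proposition}

\begin{proposition}[Lower Bound for the Curvature Term]\label{prop:H}
Assume \eqref{eq:ass}. There are a subsequence and $\lambda\in L^2((0,T),\R^P)$ such that, whenever $T'<T$ and $\xi$ vanishes for $t\ge T'$,
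\[
\liminf_{h\downarrow0}\int_0^{T'}G_h\,dt\ge c_0\Big(\mathcal H_\lambda(\xi)-\frac12\sum_i\int_Q\langle\xi,\n_i\rangle^2\,d\sigma_i\Big).
\]
\end{proposition}

The theorem now follows from one application of the Riesz representation theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:compact}, for a.e.\ $t$ the function $\chi(t)$ is a partition with the same volumes as $\chi^0$ and with $\Per(\chi(t))\le\Per(\chi^0)$. This proves the first assertion.

Assume \eqref{eq:ass}. Pass to the subsequence of Lemma \ref{lem:compact}, and then to a further subsequence as in Proposition \ref{prop:H}. Let $\eta$ and $\xi$ vanish for $t\ge T'$, where $T'<T$, and set
\[
J(\eta,\xi):=\big(\eta_i,\langle\xi,\n_i\rangle\big)_{i=1}^P\in Y:=\prod_iL^2(\sigma_i;\R^2).
\]
For $t\in(T',T)$ and $h<t-T'$, Lemma \ref{lem:identity} gives $E_h(\chi_h(t))+\int_0^{T'}(D_h+G_h)\le E_h(\chi^0)$. By Lemma \ref{lem:compact} and the two propositions,
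\[
\Per(\chi(t))+\mathcal V(\eta)+\mathcal H_\lambda(\xi)-\tfrac12\|J(\eta,\xi)\|_Y^2\le\Per(\chi^0)\qquad\text{for a.e.\ }t\in(T',T).
\]
Averaging over $t\in(T-\tau,T)$ and letting $\tau\downarrow0$, we obtain
\[
\mathcal V(\eta)+\mathcal H_\lambda(\xi)-\tfrac12\|J(\eta,\xi)\|_Y^2\le R:=\Per(\chi^0)-\limsup_{\tau\downarrow0}\frac1\tau\int_{T-\tau}^T\Per(\chi(t))\,dt .
\]
This holds on the vector space of all smooth pairs $(\eta,\xi)$ that vanish near $t=T$. Scaling the pair shows that $|\mathcal V(\eta)+\mathcal H_\lambda(\xi)|\le\sqrt{2R}\,\|J(\eta,\xi)\|_Y$. Hence there are $V_i,U_i\in L^2(\sigma_i)$ with
\begin{gather}
\mathcal V(\eta)=\sum_i\int_QV_i\eta_i\,d\sigma_i,\qquad\mathcal H_\lambda(\xi)=\sum_i\int_QU_i\langle\xi,\n_i\rangle\,d\sigma_i,\label{eq:riesz}\\
\frac12\sum_i\int_Q(V_i^2+U_i^2)\,d\sigma_i\le R.\label{eq:rieszbound}
\end{gather}
Replacing $\eta$ by $\eta/\rho$ in \eqref{eq:riesz} gives \eqref{eq:V}. Next, define
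\[
H_i:=U_i+\lambda_i-\langle\n_i,\nabla\log\rho\rangle .
\]
This function lies in $L^2(\sigma_i)$ because the perimeter is bounded in time. Since
\[
\rho\Big(\dvm\frac\xi\rho-\Big\langle\n_i,\nabla_{\n_i}\frac\xi\rho\Big\rangle\Big)=\dv\xi-\langle\n_i,\nabla_{\n_i}\xi\rangle+\langle\n_i,\nabla\log\rho\rangle\langle\xi,\n_i\rangle,
\]
replacing $\xi$ by $\xi/\rho$ in \eqref{eq:riesz} gives \eqref{eq:H} for fields with compact support in time. The general case follows by a cut-off in time and dominated convergence.

Finally, every phase has positive perimeter, as $M$ is connected. So $\Lambda_i(t)$ is well defined, and $H_i+\langle\n_i,\nabla\log\rho\rangle-\Lambda_i$ equals $U_i$ minus its average with respect to $\rho|\nabla\chi_i(t)|$. Subtracting the average does not increase the $L^2$-norm, so \eqref{eq:rieszbound} implies \eqref{eq:DG}.
\end{proof}

\section{Notation and Prerequisites}\label{sec:notation}

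\emph{The semigroup.} Let $L:=\dvm\nabla$, so that $S_t=e^{tL}$. The operator $-L$ has an orthonormal basis of eigenfunctions in $L^2(\mu)$ with eigenvalues $0=\alpha_0<\alpha_1\le\dots$. The operators $S_t$ are symmetric and preserve constants and positivity. For $t>0$ they map $L^2$ boundedly into every $C^k$, and $0<S_tf<1$ if $0\le f\le1$ is not constant. We use the elliptic estimate $\|f\|_{H^k}\le C_k(\|f\|+\|(-L)^{k/2}f\|)$. By compactness there is $K\ge0$ with $\operatorname{Ric}-\nabla^2\log\rho\ge-K$, and Bochner's formula gives
\begin{equation}\label{eq:bochner}
2\langle\nabla\psi,\nabla L\psi\rangle\le L|\nabla\psi|^2+2K|\nabla\psi|^2\qquad\text{for }\psi\in C^\infty(M).
\end{equation}
See \cite{BGL} for these standard facts.

\emph{Perimeter.} For $u:M\to\{0,1\}$, the weighted perimeter $\int_M\rho|\nabla u|$ is the supremum of $\int_Mu\dvm\nu\,d\mu$ over smooth vector fields $\nu$ with $|\nu|\le1$. If it is finite, the outer normal $\n$ satisfies
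\[
\int_Mu\dvm\nu\,d\mu=\int_M\langle\nu,\n\rangle\,\rho|\nabla u|\qquad\text{for all smooth }\nu .
\]

\emph{The Gaussian profile.} Let $\varphi:=\Phi'$, so that $I(\Phi(x))=\varphi(x)$, and put $I(0)=I(1)=0$. Then $I\le(2\pi)^{-1/2}$. The function $I^2$ is Lipschitz, because $(I^2)'(\Phi(x))=-2x\varphi(x)$. If $Z$ is a standard normal variable, then $\varphi(x)=\operatorname{Cov}(Z,\mathbf 1_{Z>x})$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:IW}
I^2\le W\qquad\text{on }[0,1].
\end{equation}
For $\beta\in\{W,I^2\}$ let $F_\beta(s):=\int_0^s\beta/I$. These functions are continuous and strictly increasing on $[0,1]$. With an independent copy $Z'$ of $Z$,
\begin{equation}\label{eq:constants}
F_W(1)=\int_\R\Phi(1-\Phi)\,dx=\mathbb E(Z'-Z)_+=c_0,\qquad F_{I^2}(1)=\int_\R\varphi^2\,dx=\frac{c_0}2 .
\end{equation}
We abbreviate $F:=F_{I^2}$, so that $F'=I$.

\section{Estimates Involving the Heat Semigroup}\label{sec:estimates}

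The first estimate is a form of the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL}. We include a proof by the maximum principle; compare \cite[Theorem 4.1]{Bamler}.

\begin{lemma}[Gradient Bound]\label{lem:BL}
For every measurable $f:M\to[0,1]$ and $t>0$,
\[
|\nabla S_tf|\le\Big(\frac1{2t}+K\Big)^{1/2}I(S_tf).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $\varepsilon+(1-2\varepsilon)S_\varepsilon f$ and letting $\varepsilon\downarrow0$ at the end, we may assume that $f$ is smooth with values in $(0,1)$. Write $S_tf=\Phi(\psi)$ and $q:=|\nabla\psi|^2$. The claim is that $z:=t(q-K)\le\frac12$.

Since $\varphi'(x)=-x\varphi(x)$, the heat equation becomes $\partial_t\psi=L\psi-\psi q$. By \eqref{eq:bochner},
\[
\partial_tq\le Lq-2\psi\langle\nabla\psi,\nabla q\rangle-2q(q-K).
\]
Suppose that the maximum of $z$ on $M\times[0,t_0]$ is positive. At a maximum point we have $t>0$, $q>K$, $\nabla q=0$ and $Lq\le0$, and therefore $0\le\partial_tz\le(q-K)(1-2tq)$. Thus $z\le tq\le\frac12$ at that point.
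\end{proof}

The bound on the initial energy follows by an argument of Ledoux \cite{Ledoux}; see also \cite{DPM}.

\begin{corollary}\label{cor:initial}
Every partition $u$ satisfies $E_h(u)\le c_0\sqrt{1+2Kh}\,\Per(u)$.
\end{corollary}

\begin{proof}
For $t\le h$, Lemma \ref{lem:BL} gives $|\nabla S_t(1-u_i)|\le\sqrt{(1+2Kh)/(4\pi t)}$. As $u_i(1-u_i)=0$,
\[
(1-u_i,S_hu_i)=\int_0^h\big(u_i,\dvm\nabla S_t(1-u_i)\big)\,dt\le\sqrt{1+2Kh}\,\sqrt{\frac h\pi}\int_M\rho|\nabla u_i| .\qedhere
\]
\end{proof}

In the next two lemmas $h\in(0,1]$, and $u:M\to\{0,1\}$ is a single phase with $(1-u,S_hu)\le E_0\sqrt h$. We write $w:=S_{h/2}u$.

\begin{lemma}[Sobolev Bounds]\label{lem:sobolev}
For $k\ge1$ and $r\ge h/2$, with $C$ depending only on $k$, $E_0$ and $(M,\mu)$,
\[
\|u-w\|\le Ch^{1/4},\qquad\|S_ru\|_{H^k}\le Ch^{1/4-k/2}.
\]
\end{lemma}

\begin{proof}
Let $\hat u_j$ be the coefficients of $u$ in the eigenbasis. Since $u^2=u$,
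\[
\sum_j(1-e^{-h\alpha_j})\hat u_j^2=(u,u-S_hu)=(1-u,S_hu)\le E_0\sqrt h .
\]
For $x\ge0$ one has $(1-e^{-x/2})^2\le1-e^{-x}$ and $x^ke^{-x}\le k!\,(1-e^{-x})$. Hence $\|u-w\|^2\le E_0\sqrt h$ and $\|(-L)^{k/2}S_ru\|^2\le k!\,E_0h^{1/2-k}$. The elliptic estimate finishes the proof.
\end{proof}

The next lemma evaluates the right-hand side of \eqref{eq:compare} on a transported phase.

\begin{lemma}[Expansion Along a Flow]\label{lem:expansion}
Let $\xi$ be a smooth vector field on $M$ with flow $T_s$, and let $b:=\dvm\xi$. For $0\le s\le1$,
\begin{align}
(u\circ T_s-u,1)&=-s\,(u,b)+O(s^2),\label{eq:mass}\\
\big(u\circ T_s-u,S_hu-\tfrac12\big)&=\frac s2\int_M\big(b\,W(w)-2h\langle\nabla w,\nabla_{\nabla w}\xi\rangle\big)\,d\mu-\frac{s^2}2\|\langle\xi,\nabla w\rangle\|^2\label{eq:expansion}\\
&\qquad+O\big(sh^{3/4}+s^2h^{-1/4}+s^3h^{-1}\big).\nonumber
\end{align}
The implicit constants depend only on $E_0$, $(M,\mu)$ and an upper bound for $\|\xi\|_{C^5}$.
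\end{lemma}

\begin{proof}
Let $X:=\langle\xi,\nabla\,\cdot\,\rangle$. Its adjoint in $L^2(\mu)$ is $X^*=-X-b$. For smooth $f$ and $g$,
\begin{equation}\label{eq:transport}
\frac d{ds}(f\circ T_s,g)=(f\circ T_s,X^*g),
\end{equation}
and by density this holds for all $f\in L^2$. Taking $g=1$ gives \eqref{eq:mass}.

Now put $f:=u-\frac12$, $f_r:=S_rf$ and $v:=f_{h/2}=w-\frac12$. The Sobolev bounds of Lemma \ref{lem:sobolev} also hold for $f_r$. The left-hand side of \eqref{eq:expansion} is $\phi(s)-\phi(0)$, where $\phi(s):=(f\circ T_s,f_h)$. By \eqref{eq:transport}, $\phi^{(k)}(s)=(f\circ T_s,(X^*)^kf_h)$. We apply Taylor's formula to $\phi$.

\emph{Step 1: Moving half of the diffusion to the other side.} For a differential operator $B$ of order at most $k$, with $k\ge1$, let
\[
a_B(r):=(f_r,Bf_{h-r}),\qquad0\le r\le h/2 .
\]
Then $|a_B|\le Ch^{1/4-k/2}$ by Lemma \ref{lem:sobolev}. Moreover $a_B'=a_{[L,B]}$, and the commutator $[L,B]=LB-BL$ has order at most $k+1$. Expanding around $r=h/2$ therefore gives
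\begin{align}
\phi'(0)&=a_{X^*}(0)=(v,X^*v)-\tfrac h2\,(v,[L,X^*]v)+O(h^2\cdot h^{-5/4}),\label{eq:phi1}\\
\phi''(0)&=a_{(X^*)^2}(0)=(v,(X^*)^2v)+O(h\cdot h^{-5/4}).\label{eq:phi2}
\end{align}

\emph{Step 2: The first derivative.} Since $W(w)=\frac14-v^2$,
\[
(v,X^*v)=(Xv,v)=-\frac12\int_MX\big(W(w)\big)\,d\mu=\frac12\int_Mb\,W(w)\,d\mu .
\]
For the commutator we integrate by parts and use $2\langle\nabla v,\nabla Xv\rangle=2\langle\nabla v,\nabla_{\nabla v}\xi\rangle+X|\nabla v|^2$:
\begin{align*}
(v,[L,X^*]v)&=-(Lv,2Xv+bv)\\
&=\int_M\Big(2\langle\nabla v,\nabla_{\nabla v}\xi\rangle+X|\nabla v|^2+b|\nabla v|^2+v\langle\nabla v,\nabla b\rangle\Big)\,d\mu .
\end{align*}
The two middle terms together integrate to zero, and the last one contributes $O(h^{-1/4})$. So \eqref{eq:phi1} becomes
\[
\phi'(0)=\frac12\int_M\big(b\,W(w)-2h\langle\nabla w,\nabla_{\nabla w}\xi\rangle\big)\,d\mu+O(h^{3/4}).
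\]

\emph{Step 3: The second and third derivatives.} We have $(v,(X^*)^2v)=-\|Xv\|^2-(Xv,bv)$ and $(Xv,bv)=O(h^{-1/4})$. By \eqref{eq:phi2},
\[
\phi''(0)=-\|Xw\|^2+O(h^{-1/4}).
\]
Composition with $T_s$ is bounded on $L^2$ and on $H^1$, uniformly for $s\le1$. Splitting $f=(u-w)+v$ and using Lemma \ref{lem:sobolev} once more,
\begin{align*}
\phi'''(s)&=\big((u-w)\circ T_s,(X^*)^3f_h\big)+\big(X(v\circ T_s),(X^*)^2f_h\big)\\
&=O\big(h^{1/4}h^{-5/4}+h^{-1/4}h^{-3/4}\big)=O(h^{-1}).
\end{align*}
This proves \eqref{eq:expansion}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Let $\kappa_h:=\sqrt{1+Kh}$. Lemma \ref{lem:BL} with $t=h/2$ says that every function $w=S_{h/2}f$ with $0\le f\le1$ satisfies
\begin{equation}\label{eq:grad}
\sqrt h\,|\nabla w|\le\kappa_hI(w).
\end{equation}
This applies to the components of $w_h$ and of $\tw_h$. Since $0<w_{h,i}<1$, we may define an approximate outer normal
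\[
\theta_{h,i}:=-\frac{\sqrt h\,\nabla w_{h,i}}{\kappa_hI(w_{h,i})},\qquad|\theta_{h,i}|\le1 .
\]
For $\beta\in\{W,I^2\}$ and a smooth vector field $\nu$, the chain rule and an integration by parts give, at every time,
\begin{equation}\label{eq:parts}
\int_MF_\beta(w_{h,i})\dvm\nu\,d\mu=\kappa_h\int_M\langle\theta_{h,i},\nu\rangle\,\frac{\beta(w_{h,i})}{\sqrt h}\,d\mu .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
By \eqref{eq:well},
\[
\sqrt h\,\big(E_h(\chi^\ell)-E_h(\chi^{\ell+1})\big)=\|w^{\ell+1}-w^\ell\|^2+2(w^{\ell+1}-w^\ell,w^\ell).
\]
The right-hand side equals $h^{3/2}(D_h+G_h)$, and summing over $\ell$ gives \eqref{eq:identity}.

By \eqref{eq:scheme}, $(\chi^{\ell+1}-u)\cdot(S_h\chi^\ell-m^{\ell+1})\ge0$ a.e., and $(\chi^{\ell+1}-\chi^\ell,m^{\ell+1})=0$. This yields \eqref{eq:compare}, and the choice $u=\chi^\ell$ gives $G_h\ge0$.

Each phase $i$ of $\chi^{\ell+1}$ is non-empty. Evaluating \eqref{eq:scheme} at one of its points shows that $m_i^{\ell+1}-m_j^{\ell+1}\le1$ for all $j$. As the components of $m^{\ell+1}$ sum to zero, $|m_i^{\ell+1}|\le1$.
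\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
The bounds on $E_h(\chi^0)$ follow from Corollary \ref{cor:initial}. By Lemma \ref{lem:identity},
\begin{equation}\label{eq:apriori}
E_h(\chi_h(t))\le E_h(\chi^0)\le E_0,\qquad\int_0^\infty(D_h+G_h)\,dt\le E_0 .
\end{equation}

\emph{Step 1: Proof of a).} Let $w:=S_{h_k/2}u^k_i$. By \eqref{eq:grad} and \eqref{eq:IW}, $|\nabla F(w)|\le\kappa_{h_k}W(w)/\sqrt{h_k}$. So $F(w)$ is bounded in $W^{1,1}(M)$ and hence precompact in $L^1(M)$. Since $F^{-1}$ is continuous and bounded, the functions $w$ are precompact in $L^2(M)$. By Lemma \ref{lem:sobolev}, so are the $u_i^k$.

\emph{Step 2: Proof of b).} By \eqref{eq:apriori}, $\|\tw_h-w_h\|_{L^2(Q)}^2\le h^{3/2}\int_0^TD_h\,dt\le E_0h^{3/2}$. As $I^2$ is Lipschitz,
\begin{equation}\label{eq:interp}
\frac1{\sqrt h}\int_Q\big|I^2(\tw_{h,i})-I^2(w_{h,i})\big|\,d\mu\,dt\le Ch^{1/4}.
\end{equation}
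By \eqref{eq:grad} and Young's inequality,
\[
|\nabla F(\tw_{h,i})|+|\partial_tF(\tw_{h,i})|\le(\kappa_h+1)\frac{I^2(\tw_{h,i})}{\sqrt h}+\sqrt h\,|\partial_t\tw_{h,i}|^2 .
\]
The right-hand side is bounded in $L^1(Q)$ by \eqref{eq:interp}, \eqref{eq:IW} and \eqref{eq:apriori}. As in Step 1, $\tw_h$ is precompact in $L^2(Q)$. The differences $\tw_h-w_h$ and $w_h-\chi_h$ tend to zero in $L^2(Q)$, and $\chi_h\rightharpoonup\chi$. Hence all three sequences converge strongly to $\chi$.

\emph{Step 3: Proof of c).} Along a subsequence, $w_h(t)\to\chi(t)$ in $L^2(M)$ for a.e.\ $t$, and $\chi(t)$ is a partition. For such $t$ we have $F_W(w_{h,i}(t))\to c_0\chi_i(t)$ in $L^1(M)$ by \eqref{eq:constants}. If $\nu_i$ are smooth vector fields with $|\nu_i|\le1$, then \eqref{eq:parts} and \eqref{eq:well} give
\[
c_0\sum_i\int_M\chi_i(t)\dvm\nu_i\,d\mu\le\liminf_{h\downarrow0}E_h(\chi_h(t)).
\]
Taking the supremum over the $\nu_i$ proves the first inequality in \eqref{eq:lsc}. The second follows from \eqref{eq:apriori} and Corollary \ref{cor:initial}.
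\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:densities}]
For $\beta\in\{W,I^2\}$ consider the measures $e^\beta_{h,i}:=h^{-1/2}\beta(w_{h,i})\,d\mu\,dt$ on $Q$. By \eqref{eq:IW} they satisfy $e^\beta_{h,i}\le e^W_{h,i}$, so their masses are at most $TE_0$. We claim that for every smooth function $\Psi$ on $TM\times[0,T]$,
\begin{equation}\label{eq:general}
\int_Q\Psi(\theta_{h,i})\,de^\beta_{h,i}\to F_\beta(1)\int_Q\Psi(\n_i)\,d\sigma_i,
\end{equation}
where the base point and the time are suppressed. The choice $\Psi=\zeta$ gives \eqref{eq:limW} and \eqref{eq:limI}. The choice $\beta=I^2$, $\Psi(\theta)=A(\theta,\theta)$ gives \eqref{eq:limA}, since $\kappa_h\to1$.

\emph{Step 1: Linear test functions.} By Lemma \ref{lem:compact}, $F_\beta(w_{h,i})\to F_\beta(1)\chi_i$ in $L^1(Q)$. So \eqref{eq:parts} shows that for every smooth vector field $\nu$ on $M\times[0,T]$,
\begin{equation}\label{eq:linear}
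\int_Q\langle\theta_{h,i},\nu\rangle\,de^\beta_{h,i}\to F_\beta(1)\int_Q\langle\n_i,\nu\rangle\,d\sigma_i .
\end{equation}

\emph{Step 2: The excess is small.} Let $\delta>0$. By density of smooth fields in $L^1(\sigma_i)$, there are smooth $\nu_i$ with $|\nu_i|\le1$ and $\sum_i\int_Q(1-\langle\n_i,\nu_i\rangle)\,d\sigma_i\le\delta$. By \eqref{eq:well}, assumption \eqref{eq:ass} reads $\limsup_h\sum_ie^W_{h,i}(Q)\le c_0\sum_i\sigma_i(Q)$. Subtracting \eqref{eq:linear} with $\beta=W$ gives
\begin{equation}\label{eq:excess}
\limsup_{h\downarrow0}\sum_i\int_Q\big(1-\langle\theta_{h,i},\nu_i\rangle\big)\,de^W_{h,i}\le c_0\delta .
\end{equation}
The integrands are non-negative, so the same bound holds for each $i$ and with $e^\beta_{h,i}$ in place of $e^W_{h,i}$.

\emph{Step 3: Conclusion.} Two vectors $\theta,\nu$ in the unit ball of a tangent space satisfy $|\theta-\nu|^2\le2(1-\langle\theta,\nu\rangle)\le4$. Hence
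\[
\big|\Psi(\theta)-\langle\theta,\Psi(\nu)\nu\rangle\big|\le C_\Psi\big(1-\langle\theta,\nu\rangle\big)^{1/2}.
\]
We use this with $\nu=\nu_i$, once for $\theta=\theta_{h,i}$ and once for $\theta=\n_i$. By the Cauchy--Schwarz inequality and Step 2, replacing $\Psi(\theta)$ by $\langle\theta,\Psi(\nu_i)\nu_i\rangle$ changes either side of \eqref{eq:general} by at most $C\sqrt\delta+o(1)$, with $C$ independent of $\delta$. After this replacement, \eqref{eq:general} is \eqref{eq:linear} for the field $\Psi(\nu_i)\nu_i$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Since $F'=I$, Young's inequality gives
\[
\sqrt h\,|\partial_t\tw_{h,i}|^2\ge2\eta_i\,\partial_tF(\tw_{h,i})-\eta_i^2\,\frac{I^2(\tw_{h,i})}{\sqrt h}.
\]
We integrate over $M\times(0,T')$ and integrate by parts in time:
\[
\int_0^{T'}\!D_h\,dt\ge-\sum_i\bigg(2\int_M\eta_i(\cdot,0)F(S_{h/2}\chi_i^0)\,d\mu+\int_Q\Big(2\,\partial_t\eta_i\,F(\tw_{h,i})+\eta_i^2\,\frac{I^2(\tw_{h,i})}{\sqrt h}\Big)d\mu\,dt\bigg).
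\]
By \eqref{eq:constants} and Lemma \ref{lem:compact}, $2F(S_{h/2}\chi_i^0)\to c_0\chi_i^0$ in $L^1(M)$ and $2F(\tw_{h,i})\to c_0\chi_i$ in $L^1(Q)$. The integral of the last term converges to $\frac{c_0}2\int_Q\eta_i^2\,d\sigma_i$ by \eqref{eq:interp} and \eqref{eq:limI}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
For $t\in[\ell h,(\ell+1)h)$ let $\lambda_h(t):=-2m^{\ell+1}/\sqrt h$. By Lemma \ref{lem:identity}, $|\lambda_h|\le2\sqrt{P/h}$.

\emph{Step 1: The competitor.} Fix such a $t$ and a smooth vector field $\xi$ on $M$ with flow $T_s$. Define
\begin{align*}
\mathcal A_h(\xi)&:=\sum_i\int_M\Big(\frac{W(w_{h,i})}{\sqrt h}\dvm\xi-2\sqrt h\,\langle\nabla w_{h,i},\nabla_{\nabla w_{h,i}}\xi\rangle\Big)\,d\mu,\\
\mathcal B_h(\xi)&:=\sqrt h\sum_i\|\langle\xi,\nabla w_{h,i}\rangle\|^2 .
\end{align*}
For $0\le\gamma\le1/h$ we insert the partition $u=\chi^\ell\circ T_{\gamma h}$ into \eqref{eq:compare}. Since $\sum_i(u_i-\chi_i^\ell)=0$, we may subtract $\frac12$ from every component of $S_h\chi^\ell$. Lemma \ref{lem:expansion}, applied to each phase with $s=\gamma h$, and the bound $|m_i^{\ell+1}|\le1$ then give
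\begin{equation}\label{eq:key}
\begin{split}
G_h(t)\ge{}&\gamma\Big(\mathcal A_h(\xi)-\lambda_h\cdot\int_M\chi_h\dvm\xi\,d\mu\Big)-\gamma^2\mathcal B_h(\xi)\\
&-C\big(h^{1/4}(\gamma+\gamma^2)+h^{1/2}\gamma^3\big).
\end{split}
\end{equation}
Moreover $|\mathcal A_h(\xi)|+\mathcal B_h(\xi)\le C$ by \eqref{eq:apriori} and Lemma \ref{lem:sobolev}. The constants depend on $\xi$ only through a bound for $\|\xi\|_{C^5}$, and they are independent of $h$ and $t$.

\emph{Step 2: The multipliers are bounded in $L^2(0,T)$.} We first show that there is $c>0$ such that, for all small $h$, all $\ell$, and all unit vectors $e\in\R^P$ with $\sum_ie_i=0$,
\begin{equation}\label{eq:nondeg}
\|\nabla S_1(e\cdot\chi^\ell)\|^2\ge c .
\end{equation}
Otherwise Lemma \ref{lem:compact}a) yields, in the limit, such a vector $e$ and a partition $u$ with the volumes of $\chi^0$ for which $\nabla S_1(e\cdot u)=0$. Then $e\cdot u$ is constant. But it takes each value $e_i$ on a set of positive measure. So all $e_i$ are equal, which is impossible.

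At a time $t$ with $\lambda_h(t)\ne0$, choose $e:=\lambda_h/|\lambda_h|$ and $\xi:=c^{-1}\nabla S_2(e\cdot\chi_h)$. Then $\|\xi\|_{C^5}\le C$ uniformly in $h$ and $t$, and by \eqref{eq:nondeg},
\[
-\lambda_h\cdot\int_M\chi_h\dvm\xi\,d\mu=\frac{|\lambda_h|}c\,\|\nabla S_1(e\cdot\chi_h)\|^2\ge|\lambda_h| .
\]
Let $0\le\gamma\le|\lambda_h|$. Then $h^{1/2}\gamma\le2\sqrt P$, and $\gamma\le1/h$ for small $h$. So \eqref{eq:key} gives
\[
G_h\ge\gamma|\lambda_h|-C_1(1+\gamma^2)
\]
with a uniform constant $C_1\ge1$. The choice $\gamma=|\lambda_h|/(2C_1)$ leads to $|\lambda_h|^2\le4C_1(G_h+C_1)$. By \eqref{eq:apriori}, $\lambda_h$ is bounded in $L^2((0,T),\R^P)$. Along a subsequence it converges weakly, and we denote the limit by $c_0\lambda$.

\emph{Step 3: Conclusion.} Let $\xi$ be as in the proposition. We apply \eqref{eq:key} at each time $t$ with the field $\xi(\cdot,t)$ and $\gamma=1$, and integrate over $(0,T')$. The error is $O(h^{1/4})$. By \eqref{eq:limW} and \eqref{eq:limA},
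\begin{align*}
\int_0^{T'}\mathcal A_h(\xi)\,dt&\to c_0\sum_i\int_Q\big(\dvm\xi-\langle\n_i,\nabla_{\n_i}\xi\rangle\big)\,d\sigma_i,\\
\int_0^{T'}\mathcal B_h(\xi)\,dt&\to\frac{c_0}2\sum_i\int_Q\langle\xi,\n_i\rangle^2\,d\sigma_i .
\end{align*}
By Lemma \ref{lem:compact}b), $\int_M\chi_{h,i}\dvm\xi\,d\mu$ converges strongly in $L^2(0,T)$ to $\int_M\langle\xi,\n_i\rangle\rho|\nabla\chi_i|$. Together with Step 2,
\[
\int_0^{T'}\lambda_h\cdot\int_M\chi_h\dvm\xi\,d\mu\,dt\to c_0\sum_i\int_Q\lambda_i\langle\xi,\n_i\rangle\,d\sigma_i .
\]
These three limits give the asserted lower bound.
\end{proof}

\end{document}
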